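# Universal Fluctuation Statistics and Point-to-Point Diffusion of the 2D Triangular Lorentz Gas with Finite and Infinite Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** A length matrix of the Lorentz gas records, for each pair of $N$ boundary nodes, the length of a trajectory that joins them in $n$ flights. Its GOE statistics have so far been observed only numerically. We prove that, for every large fixed $n$ and arbitrary nodes, all but a vanishing fraction of these matrices have the GOE spacing distribution and spectral rigidity as $N\to\infty$. If trajectories are weighted by their classical probability, $n$ may also grow with $N$ at any rate. The spectrum then fills a semicircle whose radius is set by the diffusion coefficient of the length. The dynamical ingredient is a central limit theorem for trajectories with both endpoints prescribed, uniform in the endpoints. The results extend to the infinite-horizon regime on the scale $\sqrt{n\log n}$, with a cutoff on the lengths in the spectral statement.

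## 1. Introduction

In the triangular Lorentz gas, a point particle is reflected by unit disks centred on a triangular lattice of spacing $\sigma>2$. For $\sigma<4/\sqrt3$ the free paths are bounded (finite horizon). For $\sigma>4/\sqrt3$ there are open corridors (infinite horizon). We exclude throughout the discrete set of spacings, beginning with $4/\sqrt3$, at which a new corridor is about to open.

For a random initial condition, transport is well understood. With finite horizon, the length of $n$ flights obeys a central limit theorem (CLT) on the scale $\sqrt n$ [4, 5]. With infinite horizon the scale is $\sqrt{n\log n}$, as shown by Szász and Varjú [6] for the displacement and by Pène and Terhesiu [7] for the length. Gouëzel [8] proved that such theorems survive conditioning on initial and final sets of positive measure.

Laprise et al. [2, 3] proposed to study classical billiards through the spectrum of a matrix of trajectory lengths. Hosseinizadeh et al. [1] did this for the finite-horizon triangular gas. With 40 nodes and 15 rebounds, they found nearly Gaussian entries, and a spacing distribution $P(s)$ and rigidity $\Delta_3(L)$ close to those of the Gaussian Orthogonal Ensemble (GOE). They explained this by analogy with a random walk. Their infinite-horizon data were inconclusive.

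Two obstacles separate this analogy from a proof. First, an entry is conditioned on two exact endpoints. This is an event of measure zero, about which the limit theorems above say nothing. Second, the entries have unequal means and variances, and the matrix of means need not stay bounded even after a constant is subtracted. The universality theorems of [9, 10], and the local law for deformed Wigner matrices in [11], assume a bounded mean matrix. The closest rigorous work on matrices generated by chaos is that of Adhikari and Lemm [12]. It concerns a different construction, in which one orbit of the doubling map fills the matrix.

Here we remove both obstacles. Section 2 treats a stochastic model of the length matrix, building on He, Knowles and Rosenthal [11] and on Landon, Sosoe and Yau [13]. Section 3 gives the main result, Theorem 1. Section 4 proves the point-to-point CLT on which it rests. Constants $c,C>0$ may change from line to line.

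## 2. Stochastic Length Matrices

Let $H$ be a real symmetric $N\times N$ random matrix with eigenvalues $e_1\le\dots\le e_N$. As in [1], we unfold by Gaussian broadening:
$$\overline N(E)=\sum_k\Phi\Big(\frac{E-e_k}{h}\Big),\qquad \omega_k=\overline N(e_k).\tag{1}$$
Here $\Phi$ is the standard normal distribution function, $h=h_N\to0$, and $h\ge N^{-1+c}$. We write $\mathrm{Sine}_1$ for the GOE bulk point process of unit density. The statistics $P_{\rm GOE}$ and $\Delta_3$ are defined in the Appendix.

We say that $H$ has **GOE fluctuations** if there is a tight sequence of deterministic continuous probability densities $\rho_N$, which approximates the empirical spectral measure weakly in probability, such that for every $\kappa>0$:

**(a)** If $\rho_N(E_N)\ge\kappa$, the points $N\rho_N(E_N)(e_k-E_N)$ converge to $\mathrm{Sine}_1$ in law, and all their correlation measures converge vaguely.

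**(b)** For each $s>0$, the fraction of indices $k$ with $\omega_{k+1}-\omega_k\le s$ converges in probability to $\int_0^sP_{\rm GOE}$.

**(c)** If $\rho_N\ge\kappa$ on an interval $I_N$ of length at least $\kappa$, then for each $L$ the average of $\Delta_3(L;\alpha)$ over $\alpha\in\overline N(I_N)$ converges in probability to its GOE value.

**Proposition 1.** *Let $H=a\,uu^{\mathsf T}+N^{-1/2}(\xi_{ij})$, where $u=N^{-1/2}(1,\dots,1)^{\mathsf T}$ and $a=a_N\ge0$ is arbitrary. Suppose that the $\xi_{ij}=\xi_{ji}$ are independent for $i\le j$, with*
$$\operatorname{Var}\xi_{ij}\ge c,\qquad \mathbb E|\xi_{ij}|^p\le C_p\quad\text{for all }p.\tag{2}$$
*Then $H$ has GOE fluctuations. If also $\mathbb E\xi_{ij}\to0$ and $\operatorname{Var}\xi_{ij}\to v_*$ uniformly, then $\rho_N$ converges uniformly to the semicircle density of radius $2\sqrt{v_*}$.*

Properties (b) and (c) are derived in the Appendix, and the rest is proved in this section.

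"With high probability" means with probability $1-O(N^{-D})$ for every $D$. We write $Y\prec\psi$ if, for each $\delta>0$, $|Y|\le N^\delta\psi$ with high probability. For a matrix, $B=O_\prec(\psi)$ means $\langle x,By\rangle\prec\psi$ uniformly over deterministic unit vectors $x,y$.

We may assume $a\le N^{10}$. Indeed, $\|N^{-1/2}(\xi_{ij})\|\le N$ with high probability. For $a\ge N^{10}$, the Schur complement formula then places the lowest $N-1$ eigenvalues within $O(N^{-8})$ of those of the compression to $u^\perp$, while $e_N\ge N^{10}/2$. Replacing $a$ by $N^{10}$ therefore affects none of the conclusions.

### 2.1 Mean Level Density

Put $A=\mathbb EH$, $\Xi=H-A$ and $s_{ij}=\mathbb E\,\Xi_{ij}^2\in[c/N,C/N]$. Define
$$\mathcal S(B)=\mathbb E[\Xi B\Xi]=\operatorname{diag}\Big(\sum_js_{ij}B_{jj}\Big)+\mathcal R(B),\qquad \mathcal R(B)_{ij}=(1-\delta_{ij})s_{ij}B_{ji}.$$
The Hilbert–Schmidt norm gives $\|\mathcal R(B)\|\le CN^{-1/2}\|B\|$. Comparison with the GOE covariance shows that, for $B\ge0$, the matrix $\mathcal S(B)$ lies between two positive multiples of $N^{-1}\operatorname{Tr}B$.

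For $z=E+i\eta$ with $\eta>0$, the Dyson equation
$$M^{-1}=A-z-\mathcal S(M)\tag{3}$$
has a unique solution with $\operatorname{Im}M>0$. Moreover, $m=N^{-1}\operatorname{Tr}M$ is the Stieltjes transform of a continuous probability density $\rho_N$ [14]. We use these facts only for fixed $N$, and now derive bounds that do not depend on $A$.

By uniqueness, $M=M^{\mathsf T}$. The imaginary part of (3) gives
$$\|M\|\le\frac{C}{\eta+\operatorname{Im}m},\qquad \operatorname{Im}M=M\big(\eta+\mathcal S(\operatorname{Im}M)\big)M^*.\tag{4}$$
In particular $\operatorname{Im}m\le C$ and $\rho_N\le C$. Fix a small $\varepsilon>0$, and define $Q$ on $\mathbb C^N$ by
$$(Qv)_i=\sum_{j,k}s_{ij}M_{jk}^2v_k.$$

**Lemma 1.** *If $\eta\le1/\varepsilon$, $\eta+\operatorname{Im}m\ge\kappa$ and $N$ is large, then $\|(1-Q)^{-1}\|_{\infty\to\infty}\le C$ and $\|\partial_zM\|\le C$. The constants do not depend on $A$.*

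*Proof.* Let $\beta_i=\eta+\sum_js_{ij}\operatorname{Im}M_{jj}$, so that $c\le\beta_i\le C$. Given $v\ne0$, put $g_i=v_i/\beta_i$, and normalize $v$ so that $\max_i|g_i|=g_{i_0}=1$. Set $\varrho=\|(1-Q)v\|_\infty+N^{-1/2}$. We must bound $\varrho$ from below, so assume $\varrho\le1$.

Write $M_{jk}^2=|M_{jk}|^2\zeta_{jk}$ with $|\zeta_{jk}|=1$, and put $p_{ijk}=s_{ij}|M_{jk}|^2\beta_k/\beta_i$. By the definition of $\varrho$ and by (4),
$$g_i=\sum_{j,k}p_{ijk}\zeta_{jk}g_k+O(\varrho),\qquad \sum_{j,k}p_{ijk}=1-\frac\eta{\beta_i}+O(\varrho).\tag{5}$$
Taking real parts at $i=i_0$ yields
$$\frac\eta{\beta_{i_0}}+\sum_{j,k}p_{i_0jk}\big(1-\operatorname{Re}(\zeta_{jk}g_k)\big)=O(\varrho).$$
All terms are nonnegative. Also $p_{ijk}\le Cp_{i_0jk}$, and $|1-\zeta|^2\le2(1-\operatorname{Re}\zeta)$ for $|\zeta|\le1$. Hence $\eta=O(\varrho)$, and for every $i$,
$$\sum_{j,k}p_{ijk}|1-\zeta_{jk}g_k|^2=O(\varrho).$$
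Returning to (5), we get $g_i=1+O(\sqrt\varrho)$ for all $i$. Therefore $\sum_{j,k}p_{i_0jk}|1-\zeta_{jk}|^2=O(\varrho)$.

Since $|M_{jj}|^2|1-\zeta_{jj}|^2=4(\operatorname{Im}M_{jj})^2$, the terms with $k=j$ contribute at least $c(\operatorname{Im}m)^2$ to this sum. Thus $\kappa\le\eta+\operatorname{Im}m\le C\sqrt\varrho$, which proves the first claim.

Now suppose $B=B_0+M\mathcal S(B)M$, and put $v_i=\sum_js_{ij}B_{jj}$. Then
$$\|B\|\le C(\|B_0\|+\|v\|_\infty),\qquad \|(1-Q)v\|_\infty\le C(\|B_0\|+N^{-1/2}\|B\|).$$
Hence $\|B\|\le C\|B_0\|$. Apply this to $B=\partial_zM$ and $B_0=M^2$. ∎

Suppose $\rho_N(E)\ge\kappa$. By Lemma 1 and continuity, there is $r=r(\kappa)>0$ such that $m$ is uniformly Lipschitz, with $\operatorname{Im}m\ge\kappa$, on the half-disk $|z-E|\le2r$. So $\eta+\operatorname{Im}m$ is bounded below on the whole strip $|\operatorname{Re}z-E|\le r$. Since $\kappa$ is arbitrary, the $\rho_N$ are also asymptotically equicontinuous.

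Let $M_t$ solve (3) with the variances $s_{ij}-t(1+\delta_{ij})/N$, and let $m_t$ be its normalized trace. By the last paragraph of the proof, the implicit function theorem applies and $\|\partial_tM_t\|\le C$, as long as $\eta+\operatorname{Im}m_t$ stays bounded below. On the same strip, for small $t$ and $\eta\le1/\varepsilon$, we conclude that
$$m_t=m+O(t).\tag{6}$$

### 2.2 The Resolvent

Let $G=(H-z)^{-1}$ and $\Pi=I+(z-A+\mathcal S(G))G$. We use the following case of [11, Theorem 1.5], which makes no assumption on $A$. If $N^{-1+\varepsilon}\le\eta\le1/\varepsilon$, $\|M\|\le C$, and $G-M=O_\prec(\phi)$ with $1\le\phi\le N^{\varepsilon/10}$, then
$$\Pi=O_\prec\big(\phi^{7/2}(N\eta)^{-1/2}\big).\tag{7}$$
The energy is unrestricted, because it can be absorbed into $A$.

**Lemma 2.** *Let $N^{-1+\varepsilon}\le\eta\le1/\varepsilon$. Suppose $\eta'+\operatorname{Im}m(E+i\eta')\ge\kappa$ for all $\eta'\in[\eta,1/\varepsilon]$. Then $G-M=O_\prec(N^{-\varepsilon/5})$.*

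*Proof.* First suppose that $G-M=O_\prec(\phi)$ at some point of this segment, with $\phi=N^{\varepsilon/20}$. Put
$$\Theta=\max_j|(G-M)_{jj}|,\qquad v_i=\sum_js_{ij}(G-M)_{jj},\qquad \hat v=\operatorname{diag}(v).$$
Equation (3) gives
$$G-M=M\mathcal E+M\hat vM+M\hat v(G-M),\qquad \mathcal E=\mathcal R(G-M)\,G-\Pi.\tag{8}$$
For deterministic unit vectors $x,y$, each coordinate of $x^*\mathcal R(G-M)$ is $N^{-1}$ times a matrix element of $G-M$ between bounded deterministic vectors. It is therefore $\prec\phi/N$. Also $\|Gy\|^2=\operatorname{Im}\langle y,Gy\rangle/\eta\prec\phi/\eta$. Together with (7), these bounds give $\mathcal E=O_\prec(N^{-\varepsilon/4})$.

Let $\chi$ be the indicator of $\{\Theta\le N^{-\varepsilon/10}\}$. For any matrix $B$,
$$\langle x,\hat vBy\rangle=\frac1N\sum_j(G-M)_{jj}\langle x^j,By\rangle,\qquad x^j_i=Ns_{ij}x_i.$$
So $\chi B=O_\prec(\psi)$ implies $\chi\hat vB=O_\prec(N^{-\varepsilon/10}\psi)$. Using this twice in (8) gives $\chi(G-M)=O_\prec(N^{-\varepsilon/10})$. A third use gives
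$$\chi(G-M-M\hat vM)=O_\prec(N^{-\varepsilon/5}).$$
The diagonal entries show that $\chi\|(1-Q)v\|_\infty\prec N^{-\varepsilon/5}$. By Lemma 1,
$$\chi(G-M)=O_\prec(N^{-\varepsilon/5}).\tag{9}$$

We now descend in $\eta$. At $\eta=1/\varepsilon$ we have $\|G\|,\|M\|\le\varepsilon$. The last two terms of (8) then have total norm at most $\Theta/2$, and the claim follows directly.

Suppose the claim holds at height $\eta_1$. Write $G_{xy}=\langle x,Gy\rangle$. The function $\eta\operatorname{Im}G_{xx}$ increases with $\eta$, and $|\partial_\eta G_{xy}|\le(\operatorname{Im}G_{xx}\operatorname{Im}G_{yy})^{1/2}/\eta$. Hence, simultaneously for all $0<\eta\le\eta_1$,
$$G(E+i\eta)=O_\prec(\eta_1/\eta).\tag{10}$$
Thus (9) holds on the part of the segment with $\eta_1/\phi\le\eta\le\eta_1$. A union bound over a fine grid shows that, with high probability, $\Theta$ never equals $N^{-3\varepsilon/20}$ there. By continuity, $\chi=1$ throughout. A bounded number of such steps completes the proof. ∎

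By the same grid argument, the lemma holds simultaneously on polynomially bounded sets of admissible $z$.

The expected spectral measures of $H$ are tight. This follows from rank-one interlacing and the bound $\mathbb E\,N^{-2}\sum_{i,j}\xi_{ij}^2\le C$. Lemma 2 at $\eta=1$ compares the Poisson integrals of the spectral measure and of $\rho_N$. It follows that $(\rho_N)$ is tight and approximates the spectral measure weakly in probability.

Under the additional hypothesis of Proposition 1, the means $\mathbb E\xi_{ij}$ are negligible by the Hoffman–Wielandt inequality, and Wigner's theorem identifies the weak limit. Asymptotic equicontinuity makes the convergence of $\rho_N$ uniform.

### 2.3 Local Statistics

Let $\rho:=\rho_N(E)\ge\kappa$ and $t=N^{-3/4}$. Define
$$H_0=A+\Big(\sqrt{1-\tfrac{t(1+\delta_{ij})}{Ns_{ij}}}\;\Xi_{ij}\Big),\qquad H'=H_0+\sqrt t\,\Xi_{\rm GOE},$$
where $\Xi_{\rm GOE}$ is an independent GOE matrix with variances $(1+\delta_{ij})/N$. Let $g_0(z)=N^{-1}\operatorname{Tr}(H_0-z)^{-1}$.

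We use the following case of [13, Theorem 2.2]. Suppose $H_0$ is deterministic, $\|H_0-E\|\le N^C$, and
$$c\le\operatorname{Im}g_0(z)\le C\quad\text{for }|\operatorname{Re}z-E|\le N^{-1/10},\ \ N^{-4/5}\le\eta\le10.$$
Let $g_{\rm fc}(z)$ be the unique solution of $g_{\rm fc}=g_0(z+tg_{\rm fc})$ in the upper half-plane. Then the correlation measures of $H'$ at $E$, rescaled by the density $\pi^{-1}\operatorname{Im}g_{\rm fc}(E)$, converge to those of $\mathrm{Sine}_1$.

Lemma 2 applied to $H_0$, together with (6), verifies these hypotheses with high probability. It also shows that, for $|z-E|\le t$, the map $\zeta\mapsto g_0(z+t\zeta)$ sends any small fixed disk about $m(E)$ into itself. Its fixed point is therefore $m(E)+o(1)$, so the density above is $\rho+o(1)$. Conditioning on $H_0$, we obtain the convergence of correlation measures in (a) for $H'$.

We pass from $H'$ to $H$ by the replacement method of [15], exchanging the independent entries one at a time. Let $Y=\operatorname{Tr}f(N\rho(H-E))$ with $f\in C_c^\infty(\mathbb R)$.

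Every intermediate matrix has the same $A$ and $s_{ij}$. Lemma 2 and (10), with $\varepsilon$ arbitrarily small, give
$$\max_{k,l}|G_{kl}(z)|\prec1+(N\eta)^{-1}$$
simultaneously for $z$ near $E$. The bound persists if one entry is changed by any amount up to $N^{-1/3}$. To see this, apply the resolvent identity at height $N^{-1+\varepsilon}$ before using (10).

Choose a compactly supported almost analytic extension $\tilde f$ with $|\bar\partial\tilde f(\zeta)|\le C|\operatorname{Im}\zeta|^6$. Then
$$Y=\frac1{\pi\rho}\int_{\mathbb C}\bar\partial\tilde f(\zeta)\,\frac1N\operatorname{Tr}G\Big(E+\frac\zeta{N\rho}\Big)\,d^2\zeta.$$
The $q$-th derivative of $N^{-1}\operatorname{Tr}G$ with respect to one entry is at most $C\max_{k,l}|G_{kl}|^{q+1}$. So $Y$ and its first five derivatives are $\prec1$. They are also deterministically bounded by $N^C$.

The centred entries of $H$ and $H'$ have equal second moments. Their third and fourth moments differ by $O(tN^{-3/2})$. Taylor expansion to fourth order in each entry gives, for all $p\in\mathbb N$ and $\delta>0$,
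$$|\mathbb EY(H)^p-\mathbb EY(H')^p|\le CN^{2+\delta}\big(tN^{-3/2}+N^{-5/2}\big)\le CN^{\delta-1/4}.$$
By polarization, the correlation measures of $H$ have the same limits as those of $H'$. These limits determine $\mathrm{Sine}_1$, so (a) follows. ∎

## 3. Universal Behavior of the Lorentz Gas Length Matrix

### 3.1 Level Spacings and Rigidity

We work modulo lattice translations. A collision is a point $X=(r,\varphi)$, where $r\in\mathbb R/2\pi\mathbb Z$ is the position and $\varphi\in[-\pi/2,\pi/2]$ is the outgoing angle to the normal. The collision map $T$ preserves $d\mu=(4\pi)^{-1}\cos\varphi\,dr\,d\varphi$. Let $\tau$ be the free path and $\bar\tau$ its mean, and put
$$\Lambda_n=\sum_{k<n}\tau\circ T^k,\qquad S_n=\Lambda_n-n\bar\tau.$$

There is a constant $\mathcal D_\Lambda>0$ such that, under $\mu$, $S_n/b_n$ converges in law to a standard Gaussian variable $\mathsf Z$, where
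$$b_n^2=\begin{cases}\mathcal D_\Lambda\,n&\text{(finite horizon)},\\ \mathcal D_\Lambda\,n\log n&\text{(infinite horizon)}.\end{cases}\tag{11}$$
See [5, Chapter 7] and [7, Section 3], respectively. With finite horizon, $\mathcal D_\Lambda$ is the diffusion coefficient studied in [1]. It is positive because otherwise $\tau-\bar\tau$ would be a coboundary, contradicting mixing of the flow.

Let $\Gamma_n(x,y)$ be the set of trajectories $\gamma=(X_0,\dots,X_n)$ without tangencies such that $r_0=x$ and $r_n=y$. Such a trajectory has $n-1$ intermediate rebounds. Its classical (Van Vleck) weight is
$$w(\gamma)=\cos\varphi_0\,\Big|\frac{\partial\varphi_0}{\partial r_n}\Big|=\Big|\frac{\partial^2\Lambda_n}{\partial r_0\,\partial r_n}\Big|.\tag{12}$$
The second equality follows from $d\Lambda_n=\sin\varphi_n\,dr_n-\sin\varphi_0\,dr_0$, and it shows that $w$ is invariant under time reversal. Up to normalization, $w(\gamma)$ is the probability density for arriving at $y$ along $\gamma$ when the particle is shot from $x$ with the cosine law.

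Fix a cutoff $K\in(0,\infty]$, and call $\gamma$ *admissible* if $|S_n(\gamma)|\le Kb_n$. With finite horizon we allow $K=\infty$, which means no cutoff. With infinite horizon we require $K<\infty$.

Given nodes $x_1,\dots,x_N$, choose an admissible $\gamma_{ij}\in\Gamma_n(x_i,x_j)$ for each $i\le j$. The resulting *length matrix* is $\Lambda_{ij}=\Lambda_{ji}=\Lambda_n(\gamma_{ij})$. We consider two ensembles:

- In the **uniform ensemble**, all choices $(\gamma_{ij})$ are equally likely.
- In the **shooting ensemble**, a choice has probability proportional to $\prod_{i\le j}w(\gamma_{ij})$.

**Theorem 1.** *There is $n_0=n_0(\sigma,K)$ such that, for $n\ge n_0$, any two boundary points are joined by an admissible trajectory. For arbitrary nodes, the matrix $H=\Lambda/(b_n\sqrt N)$ has GOE fluctuations as $N\to\infty$:*

1. *in the uniform ensemble, for every fixed $n\ge n_0$;*
2. *in the shooting ensemble, for every sequence $n=n(N)\ge n_0$.*

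*If $n(N)\to\infty$ in the second case, then $\rho_N$ converges uniformly to the semicircle density of radius $2\sqrt{v_K}$, where $v_K=\mathbb E[\mathsf Z^2\mid|\mathsf Z|\le K]$. In particular, with finite horizon and no cutoff, the eigenvalues of $\Lambda$ follow a semicircle law of radius $2\sqrt{\mathcal D_\Lambda\,nN}$.*

*Proof.* In both ensembles $H$ has the form required by Proposition 1, with $a=n\bar\tau\sqrt N/b_n$ and independent entries $\xi_{ij}=S_n(\gamma_{ij})/b_n$. We must verify (2).

Consider the shooting ensemble. By Theorem 2 below, the admissible trajectories have total weight bounded below for large $n$. Moreover $\mathbb E\xi_{ij}\to0$ and $\operatorname{Var}\xi_{ij}\to v_K$ as $n\to\infty$, and every moment stays bounded. All of this is uniform in the nodes. Choose $n_0$ so that these bounds hold, with $\operatorname{Var}\xi_{ij}\ge v_K/2$, for all $n\ge n_0$. This proves the second case and the semicircle statement.

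Now fix $n\ge n_0$. The admissible trajectories have bounded length, so they visit boundedly many sequences of disks in the plane. Each sequence carries at most one trajectory with given endpoints. Indeed, the polygonal length is a convex function of the intermediate vertices. At a billiard trajectory, its gradient at each vertex is a nonzero vector pointing to the centre of the disk. The trajectory is therefore the unique minimizer over the product of the closed disks.

Each pair of nodes thus has at most $C_n$ admissible trajectories. By the variance bound just proved, two of them have values of $S_n/b_n$ that differ by at least $\sqrt{v_K}$. In the uniform ensemble each has probability at least $1/C_n$, and $\xi_{ij}$ is bounded. Hence (2) holds. ∎

### 3.2 Exceptional Matrices and the Circular Billiard

The first case of Theorem 1 says that almost all length matrices have GOE spacings. This cannot be strengthened to all of them.

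Take finite horizon, $K=\infty$ and a fixed even $n$. Place the nodes in a short arc around a reflection point of a period-two orbit, and choose the trajectories close to that orbit. By the implicit function theorem, $\Lambda_{ij}=\ell(x_i,x_j)$ with $\ell$ smooth and symmetric. Truncating the Fourier series of a smooth extension of $\ell$ shows that $\Lambda$ is within $O(N^{-10})$ of a matrix of rank $O(\sqrt N)$. Almost all spacings of the levels (1) then tend to zero.

Also, GOE statistics of a typical length matrix do not by themselves imply chaos. In the integrable unit circular billiard, the $n$-chord trajectories from $x$ to $y$ have lengths $2n\sin(\psi/2)$, where $0<\psi<2\pi$ and $n\psi\equiv y-x\pmod{2\pi}$. There are at most $n$ such values of $\psi$. One is at most $2\pi/n$, and one lies within $\pi/n$ of $\pi$. For $n\ge4$ their lengths differ by at least
$$2n\Big(\cos\frac\pi{2n}-\sin\frac\pi n\Big)>0.$$
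By Proposition 1, $\Lambda/\sqrt N$ has GOE fluctuations in the uniform ensemble of the circle, for every fixed $n\ge4$.

## 4. Diffusion of the Length between Prescribed Endpoints

Define $\nu^n_{x,y}=\sum_{\gamma\in\Gamma_n(x,y)}w(\gamma)\delta_\gamma$. A change of variables gives, for a function $F$ of the trajectory,
$$\int\nu^n_{x,y}(F)\,dy=\int F\cos\varphi_0\,d\varphi_0,\qquad \iint\nu^n_{x,y}(F)\,dx\,dy=4\pi\,\mu(F).\tag{13}$$

**Theorem 2.** *For every bounded continuous $f$,*
$$\lim_{n\to\infty}\ \sup_{x,y}\ \Big|\pi\,\nu^n_{x,y}\big(f(S_n/b_n)\big)-\mathbb Ef(\mathsf Z)\Big|=0.$$
*With finite horizon, this also holds for continuous $f$ of polynomial growth. In that case the length under the normalized measure has variance $(\mathcal D_\Lambda+o(1))\,n$, uniformly in $x$ and $y$.*

We shall show that $\nu^n_{x,y}(f(S_n/b_n))$ changes little when an endpoint is moved, uniformly for large $n$. It can then be replaced by its average over two short arcs.

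### 4.1 Wave Fronts from a Point Source

Divide the collision space into half-open *homogeneity strips* by the lines $|\varphi|=\pi/2-k^{-2}$, $k\ge k_0$. *Unstable curves* have slope $d\varphi/dr\in[1,C]$ and uniformly bounded curvature, and $T$ preserves this class. The *components* of $TW$ are its maximal smooth pieces lying in one strip. Let $\Sigma_0=\{|\varphi|=\pi/2\}$. We use three standard facts, valid for both horizons [5, 16, 17].

- **Expansion** [5, Lemma 5.56]. There is a metric, uniformly equivalent to the Euclidean one, in which $T$ expands unstable curves. There are $\delta_0>0$ and $\theta<1$ such that, if $|W|<\delta_0$, the maximal contraction factors of $T^{-1}$ on the components of $TW$ sum to at most $\theta$. A one-point component is covered by prolonging $W$ slightly.
- **Distortion** [5, Lemma 5.27]. Suppose $W,T^{-1}W,\dots,T^{-k}W$ are unstable curves, each in one strip. Then the logarithm of the Euclidean Jacobian of $T^{-k}$ on $W$ is $\frac13$-Hölder, uniformly in $k$ and $W$.
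- **Singularities** [5, Chapter 4]. The set $T^{-1}\Sigma_0$ consists of decreasing curves of bounded slope. Only finitely many of them meet $\{\cos\varphi\ge\epsilon\}$, for any $\epsilon>0$. Flights of length in $[l,l+1]$ from a given disk end on a bounded number of disks, with $\cos\varphi\le Cl^{-1/2}$.

Let $V_x=\{r=x\}$ and $\mathcal W_0=\{V_x\}$. Let $\mathcal W_{k+1}$ consist of the components of $TW$ for $W\in\mathcal W_k$. For a subcurve $W$ of a member of $\mathcal W_k$, $k\ge1$, let $I_W$ be its interval of initial angles, and put
$$J=|d\varphi_0/dr_k|,\qquad j(W)=\sup_WJ.$$
An unstable curve has horizontal extent at most $\pi$. So each $W\in\mathcal W_n$ carries at most one trajectory of $\Gamma_n(x,y)$, and its weight is at most $j(W)$.

On the first flight,
$$J=\frac{\cos\varphi_1}{\tau},\qquad \frac{d\varphi_1}{dr_1}=1+\frac{\cos\varphi_1}\tau,\qquad \Big|\frac{d\tau}{dr_1}\Big|\le1.$$
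Hence the members of $\mathcal W_1$ are unstable curves. The $k$-th strip has width $O(k^{-3})$, and $\cos\varphi\asymp k^{-2}$ in it. So $\log J$ is uniformly $\frac13$-Hölder on each member of $\mathcal W_1$. By the distortion bound, the same holds on each member of $\mathcal W_n$.

Each disk is visible from $x$ through a single interval of angles, because any disk that screens it is nearer and subtends a larger angle. It therefore contributes at most one member of $\mathcal W_1$ per strip. The disks at distance about $l$ contribute to $\sum j(W)$ at most
$$C\sum_{k\ge cl^{1/4}}\frac1{lk^2}\le Cl^{-5/4}.$$
Summing over $l$ gives, uniformly in $x$,
$$\sum_{W\in\mathcal W_1}j(W)\le C.\tag{14}$$

**Lemma 3.** *The following bounds hold uniformly in $x$, $y$ and $n\ge1$.*

*(i) $\sum_{W\in\mathcal W_n}j(W)\le C$.*

*(ii) Let $0\le k\le n$. On each member of $\mathcal W_k$, mark at most $b$ subcurves of total length at most $\epsilon$. Then*
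$$\nu^n_{x,y}(X_k\text{ is marked})\le C(\epsilon+b\,\theta^{n-k}).$$

*(iii) With finite horizon, $\nu^n_{x,y}(|S_n|^p)\le C_p\,n^{p/2}$ for every $p\ge1$.*

*Proof.* We group curves by their last long ancestor, as in [17]. Call a curve *long* if its length is at least $\delta_0$. Let $\mathcal U$ be a family of disjoint subcurves of members of $\mathcal W_k$, where $k\ge1$, and let $\mathcal U_n$ be its descendants at time $n$. Assign each $W\in\mathcal U_n$ to its last long ancestor, possibly itself. If there is none, assign it to its ancestor in $\mathcal U$.

The curves assigned to an ancestor $W'$ at time $l$ satisfy
$$\sum j(W)\le C\theta^{n-l}j(W').\tag{15}$$
Indeed, $W'$ can be cut into boundedly many short curves, and all later ancestors are short. The expansion estimate therefore applies at every step.

For a long $W'$, bounded distortion gives $j(W')\le C|I_{W'}|$. At a fixed time the intervals $I_{W'}$ are disjoint. Summing (15) over $W'$ and $l$, we find
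$$\sum_{W\in\mathcal U_n}j(W)\le C\sum_{U\in\mathcal U}|I_U|+C\theta^{n-k}\sum_{U\in\mathcal U}j(U).\tag{16}$$

Taking $\mathcal U=\mathcal W_1$ and using (14) proves (i).

For (ii) with $k\ge1$, let $\mathcal U$ be the marked family. By (i), the two sums on the right of (16) are at most $C\epsilon$ and $Cb$. For $k=0$, start from the images of the marked intervals at time 1 and use (14).

For (iii), let $W'$ be a long ancestor at time $l$. Along $W'$ we have $|d\Lambda_l|\le|dr_l|$, and the remaining flights are bounded. So $S_n$ varies by at most $C(1+n-l)$ on $I_{W'}$. By concavity, the maximum of $\cos\varphi_0$ on an interval is at most twice its mean. Hence
$$j(W')\sup_{I_{W'}}\big(\cos\varphi_0\,|S_n|^p\big)\le C_p\int_{I_{W'}}\big(|S_n|^p+(1+n-l)^p\big)\cos\varphi_0\,d\varphi_0.$$
Curves with no long ancestor contribute at most $C_p\theta^nn^p$ to $\nu^n_{x,y}(|S_n|^p)$. By (15) and (13),
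$$\nu^n_{x,y}(|S_n|^p)\le C_p\Big(1+\int\nu^n_{x,y'}(|S_n|^p)\,dy'\Big).$$
By time reversal, the same inequality can be applied to the other endpoint. This gives $\nu^n_{x,y}(|S_n|^p)\le C_p(1+\mu(|S_n|^p))$. Finally, $\tau$ is piecewise Hölder, and $\mu(|S_n|^p)\le C_pn^{p/2}$ by the moment bounds for Young towers with exponential tails [18]. ∎

### 4.2 Moving an Endpoint

Let $d_k(\gamma)$ be the distance, along its curve in $\mathcal W_k$, from $X_k$ to the nearer end of that curve. The next lemma says that the trajectories destroyed by a small displacement of $y$ carry little weight.

**Lemma 4.** $\displaystyle\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \sup_{x,y}\ \nu^n_{x,y}(d_n<\delta)=0.$

*Proof.* Let $\Sigma^\pm$ be the closure of the union of $\Sigma_0$, $T^{\mp1}\Sigma_0$ and the strip boundaries. Time reversal $(r,\varphi)\mapsto(r,-\varphi)$ exchanges $\Sigma^+$ and $\Sigma^-$. Away from $\Sigma^-$, the map $T^{-1}$ is a local diffeomorphism and no cut is made. So an end of a component of $TW$ either lies in $\Sigma^-$ or is the image of an end of $W$.

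Fix an integer $q$, and suppose $d_n<\delta$. Pull back the arc from $X_n$ to the nearer end. Its length decreases at each step, so one of two cases occurs.

*Case 1: $d_{n-q}<\delta$.* By Lemma 3(ii) with $b=2$, these trajectories have weight at most $C(\delta+\theta^q)$.

*Case 2: $X_{n-k}$ is within $C\delta$ of $\Sigma^-$ for some $0\le k<q$.* The reversed trajectory belongs to $\Gamma_n(y,x)$ and has the same weight. Its $k$-th point is within $C\delta$ of $\Sigma^+$.

Fix $\epsilon>0$. An unstable curve or a vertical segment meets $\{\cos\varphi<c\epsilon\}$ in at most two arcs, of total length at most $\epsilon/2$. Near the rest of it, $\Sigma^+$ consists of finitely many horizontal or decreasing curves, all uniformly transversal to it. For small $\delta$, the part within $C\delta$ of $\Sigma^+$ is therefore covered by $b(\epsilon)$ arcs of total length at most $\epsilon$.

Apply Lemma 3(ii) to $\nu^n_{y,x}$ for each $k<q$. The weight in Case 2 is at most $Cq\,(\epsilon+b(\epsilon)\theta^{n-q})$.

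Now let $n\to\infty$, $\delta\to0$, $\epsilon\to0$ and $q\to\infty$, in this order. ∎

*Proof of Theorem 2.* First let $f$ be Lipschitz with $0\le f\le1$. Put $F_n(x,y)=\nu^n_{x,y}(f(S_n/b_n))$. This function is symmetric by time reversal.

Let $|y-y'|\le\delta$. If $\gamma\in\Gamma_n(x,y)$ has $d_n(\gamma)\ge C\delta$, then its curve $W\in\mathcal W_n$ also carries a trajectory $\gamma'\in\Gamma_n(x,y')$. The map $\gamma\mapsto\gamma'$ is injective.

The two lengths differ by at most $\delta$, and the initial angles by at most $j(W)\delta\le C\delta$. The two values of $J$ differ by at most $C\delta^{1/3}j(W)$. By Lemma 3(i),
$$F_n(x,y)\le F_n(x,y')+C\delta^{1/3}+\nu^n_{x,y}(d_n<C\delta).$$
Lemma 4 and symmetry now give
$$\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \sup_{|x-x'|,\,|y-y'|\le\delta}|F_n(x,y)-F_n(x',y')|=0.\tag{17}$$

For a mixing map, a limit law for $S_n/b_n$ with $b_n\to\infty$ is unchanged by conditioning $X_0$ and $X_n$ on fixed sets of positive measure [8, Theorem 2.1]. The map $T$ is mixing [5]. So for fixed arcs $I$ and $I'$, equation (13) gives
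$$\frac1{|I||I'|}\iint_{I\times I'}F_n=\frac{4\pi}{|I||I'|}\,\mu\big(\mathbf 1_{r_0\in I}\mathbf 1_{r_n\in I'}f(S_n/b_n)\big)\longrightarrow\frac1\pi\mathbb Ef(\mathsf Z).$$
Partition the circle into finitely many short arcs and use (17). This proves the theorem for Lipschitz $f$.

We thus have weak convergence along every sequence of endpoints, which gives the claim for all bounded continuous $f$. With finite horizon, Lemma 3(iii) supplies the uniform integrability needed for polynomial growth. ∎

## 5. Summary and Remarks

The following statements have been proved for arbitrary boundary nodes.

(i) For every large fixed number of flights, almost all length matrices of the finite-horizon gas have the GOE spacing distribution and rigidity. This holds for a single large matrix, without the superposition of spectra used in [1].

(ii) With classical weights, the same holds however fast the number of flights grows. When it tends to infinity, the entries are asymptotically Gaussian with variance $\mathcal D_\Lambda n$, and the spectrum follows a semicircle law of radius $2\sqrt{\mathcal D_\Lambda nN}$.

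(iii) With infinite horizon, the point-to-point lengths are asymptotically Gaussian on the scale $\sqrt{n\log n}$, with no cutoff. GOE statistics hold once the lengths are confined to a window of that size.

(iv) The uniform ensemble of the circular billiard also has GOE statistics, so this property alone does not detect chaos.

The results are asymptotic, and $n_0$ is not explicit, so they give no error bound at the sizes simulated in [1]. They concern typical choices of trajectories and do not decide the behavior of a particular deterministic selection rule. We have not removed the cutoff from the infinite-horizon spectral statement.

## Appendix: From Local Statistics to the Unfolded Spectrum

Let $E_1(s)$ be the probability that $\mathrm{Sine}_1$ has no point in $[0,s]$. The GOE spacing density is $P_{\rm GOE}=E_1''$, and $-E_1'(s)=\int_s^\infty P_{\rm GOE}$ [19]. The Wigner surmise used in [1] is a close approximation to it. If $\mathcal N$ is the counting function of the unfolded levels, the rigidity is
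$$\Delta_3(L;\alpha)=\frac1L\min_{c_1,c_2}\int_\alpha^{\alpha+L}\big(\mathcal N(\omega)-c_1\omega-c_2\big)^2\,d\omega.$$
Its GOE value is its expectation under $\mathrm{Sine}_1$. We now complete the proof of Proposition 1.

**Unfolding.** Let $B_\kappa=\{\rho_N\ge\kappa\}$, so that $|B_\kappa|\le1/\kappa$. Take $E\in B_\kappa$ and $\zeta$ in a compact subset of the upper half-plane. Lemmas 1 and 2 give, with high probability and uniformly in $E$,
$$N^{-1}\operatorname{Im}\operatorname{Tr}G(E+h\zeta)=\pi\rho_N(E)+o(1).$$
The left side is $\pi$ times the Poisson integral of the measure $(Nh)^{-1}\sum_k\delta_{(e_k-E)/h}$. These measures therefore approach $\rho_N(E)\,dx$ vaguely, and their integrals of $(1+x^2)^{-1}$ stay bounded. Testing against the Gaussian density gives, with high probability,
$$\sup_{E\in B_\kappa}\big|N^{-1}\overline N{}'(E)-\rho_N(E)\big|=o(1).\tag{18}$$

By (a), (18) and asymptotic equicontinuity, the configuration $\{\omega_k-\overline N(E)\}$ converges to $\mathrm{Sine}_1$, uniformly in $E\in B_\kappa$. Its number of points in any fixed interval has bounded moments.

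**Averaging along the spectrum.** Let $Y(\alpha)$ be either $\Delta_3(L;\alpha)$ or the indicator that $[\alpha,\alpha+s]$ contains no level. Let $\bar Y$ be its expectation under $\mathrm{Sine}_1$, and put
$$Y_R(\alpha)=\frac1R\int_0^RY(\alpha+x)\,dx.$$
The rigidity is at most the square of the number of levels in its interval, so both statistics are uniformly integrable at $\alpha=\overline N(E)+x$.

The process $\mathrm{Sine}_1$ is ergodic under translations, because its correlation functions factorize at large separation [19]. The ergodic theorem and the convergence above give
$$\lim_{R\to\infty}\ \limsup_{N\to\infty}\ \sup_{E\in B_\kappa}\mathbb E\big|Y_R(\overline N(E))-\bar Y\big|=0.\tag{19}$$

Integrate (19) over $I_N$, using $d\alpha=\overline N{}'(E)\,dE$ and $cN\le\overline N{}'\le CN$. The integrals of $Y$ and $Y_R$ over $\overline N(I_N)$ differ only by two end contributions, which have bounded expectation for fixed $R$. This proves (c).

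**Spacings.** By tightness, $\int_{B_\kappa}\rho_N\to1$ as $\kappa\to0$, uniformly in $N$. By (18), the set $\overline N(B_\kappa)$ therefore fills all but an arbitrarily small fraction of $[0,N]$. Since the indicator is bounded, (19) determines its average over all of $[0,N]$. With $\omega_0=0$ and $\omega_{N+1}=N$, this reads
$$\frac1N\sum_{k=0}^N(\omega_{k+1}-\omega_k-s)_+\longrightarrow E_1(s)\quad\text{in probability}.$$
The left side is convex in $s$ and the limit is differentiable, so the derivatives converge too. The fraction of spacings exceeding $s$ thus tends to $-E_1'(s)$. This proves (b). ∎
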